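\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ve}{V_{\rm eff}}

\begin{document}

\title{\bf Solitary Waves Under the Exact Cancellation of Linear and Nonlinear Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The forces that a linear and a nonlinear lattice exert on a bright solitary wave are known to cancel at first order for suitable amplitudes. We prove that the cancellation can be made exact. For a given mass and any weak, sufficiently smooth nonlinear lattice, there is exactly one weak linear lattice for which the Peierls--Nabarro barrier vanishes. The ground states then form an analytic curve through all positions, and arbitrarily slow waves cross arbitrarily many periods. For every other weak linear lattice the ground states are isolated and stable. We also obtain an effective potential whose error vanishes at the cancellation, and use it to resolve the stability transition in cosine lattices. The construction continues the wave to complex positions, until its pole reaches the real axis.
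\end{abstract}

\section{Introduction}

In a Bose--Einstein condensate, the external potential and the scattering length can be modulated in space independently. The same is true of the refractive index and the Kerr coefficient of an optical medium. In both settings a bright soliton experiences a linear and a nonlinear lattice at once; see the review \cite{KMT}. Either lattice alone tends to pin the wave. The energy needed to carry it across one period at fixed mass is the Peierls--Nabarro barrier.

Rapti, Kevrekidis, Konotop and Jones \cite{RKKJ} studied the competition of two lattices of small size $\epsilon$, using the perturbation theory of \cite{Kap,KKS}. They found that waves persist at the extrema of a first-order effective potential, whose curvature decides their stability. For in-phase cosine lattices of wavenumber $k$ and amplitudes $\epsilon A$ (nonlinear) and $\epsilon B$ (linear), this potential vanishes identically when
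\begin{equation}\label{Acr}
A=A_{cr}=\frac{12B}{k^2+4\mu},
\end{equation}
where $\mu/2$ is the frequency of the wave. Near this value they observed almost free propagation. At the cancellation itself, their criterion gives no information on existence or stability.

Later work found enhanced mobility, and a window in which both symmetric waves are unstable, in numerical studies of deep lattices \cite{KVT}. Commensurability effects were examined in \cite{SM}, a Melnikov analysis was given in \cite{KH}, and stability in the semiclassical limit was treated in \cite{LWY}. Similarity transformations \cite{BPVT,BKPV} provide special pairs of lattices with explicit solitons, which can be placed anywhere. These solitons share a frequency, but their mass depends on their position, so they do not form a barrier-free path.

Exactly vanishing barriers are known in other models, such as special discretizations \cite{SW,DKSYT} and kink--impurity systems with a Bogomolny structure \cite{ARW}. There the degeneracy comes from an algebraic identity. On the variational side, ground states of equal mass have the same frequency for all but countably many masses \cite{DST}. Examples with two different frequencies at one mass are known on graphs and polygons \cite{DST,Dov,DSTe}.

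In the present work we show that two continuous lattices can cancel exactly, and we determine all weak pairs that do. To our knowledge, this is the first example of a cubic Schr\"odinger equation with nonconstant periodic coefficients and no barrier. It also gives a whole interval of ground state frequencies at a single mass.

The difficulty is that the soliton responds exponentially weakly to the high harmonics of a lattice. The linearized cancellation problem therefore has no bounded inverse in Sobolev spaces. We remove this loss by continuing the position of the wave into the complex plane. The role of complex singularities is familiar from the splitting of separatrices \cite{GL} and from exponential asymptotics for lattice solitons \cite{HAY}, where they measure a small splitting. Here they are used to eliminate one.

Section 2 states and proves the results. Section 3 applies them to cosine lattices, and Section 4 contains conclusions and open problems.

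\section{Analytical Results: Barrier-Free Lattices and Their Solitary Waves}

We consider
\begin{equation}\label{nls}
iu_t=-\tfrac12u_{xx}+V(x)u-g(x)|u|^2u ,
\end{equation}
with real $T$-periodic $V$ and $g$. The model of \cite{RKKJ} is $V=\epsilon n_2$, $g=1+\epsilon n_1$. The flow is global in $H^1(\RM)$ and conserves
\[
N(u)=\int|u|^2dx,\qquad E(u)=\int\Big(\tfrac12|u_x|^2+V|u|^2-\tfrac12g|u|^4\Big)dx .
\]
By the scaling $u\mapsto cu(cx,c^2t)$ we may fix the mass at $N=2$. By a change of gauge we may take $V$ to have mean zero. A real standing wave $e^{i\mu t/2}\phi(x)$ satisfies
\begin{equation}\label{stat}
\phi_{xx}=(\mu+2V)\phi-2g\phi^3 .
\end{equation}
A \emph{ground state} is a minimizer of $E$ on $\{N=2\}$, and $E_*$ is the minimal value. For $V=0$, $g=1$, the positive ground states are $Q_\xi=\sech(x-\xi)$, with $\mu=1$ and $E_*=-1/3$. The \emph{barrier} is
\[
\Delta=\inf_\gamma\ \max_{u\in\gamma}E(u)-E_*,
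\]
where $\gamma$ runs over the continuous paths in $\{N=2\}\subset H^1$ that join a ground state to its translate by $T$. Orbital stability always means stability in $H^1$ modulo the phase only.

We write
\[
KF=F*\sech^2,\qquad Ke^{ikx}=S(k)e^{ikx},\qquad S(k)=\frac{\pi k}{\sinh(\pi k/2)} .
\]
Sobolev norms of periodic functions are taken over a period. Constants may depend on $T$, locally uniformly.

\begin{theorem}\label{T1}
There are $\delta,C_0>0$ with the following property. For every $g$ with $\|g-1\|_{H^5}<\delta$ there is a mean-zero $V_g$, with $\|V_g\|_{H^3}\le C_0\|g-1\|_{H^5}$, such that:
\begin{itemize}
\item[(a)] If $V=V_g$, then $\Delta=0$. The positive ground states form a real-analytic curve in $H^1$. For each $\xi\in\RM$ there is exactly one of them for which $g^{1/6}\phi$ has its maximum at $\xi$.
\item[(b)] If $\|V\|_{H^3}<2C_0\delta$ and $V\ne V_g$, then $\Delta>0$. There are finitely many ground states, up to phase and translation by $T\mathbb Z$, and each is orbitally stable.
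\item[(c)] If $g=1+\epsilon n_1$, then $V_g=\epsilon(\frac13n_1-\frac1{12}n_1'')+{\rm const}+O(\epsilon^2)$, and along the curve in (a)
\[
\mu={\rm const}+\tfrac23\epsilon\,(Kn_1)(\xi)+O(\epsilon^2).
\]
In particular, for nonconstant $n_1$ and small $\epsilon\neq0$, the frequencies fill an interval.
\end{itemize}
\end{theorem}

The next result extends the existence and stability criterion of \cite{RKKJ} up to the cancellation. Its error is proportional to the distance from $V_g$, however small that distance is.

\begin{theorem}\label{T2}
Let $g$ and $V$ be as small as in Theorem \ref{T1}. There are a smooth curve $u_\xi$ close to $Q_\xi$ and a $T$-periodic function $\Ve(\xi)=E(u_\xi)$ with the following properties. The real standing waves of mass $2$ near the family $\{Q_\xi\}$ are exactly the $u_\xi$ with $\Ve'(\xi)=0$. Such a wave is orbitally stable if $\Ve''(\xi)>0$, and has a real unstable eigenvalue if $\Ve''(\xi)<0$. Moreover $\Delta=\max\Ve-\min\Ve$ and, for a constant $c_g$,
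\begin{equation}\label{veff}
\big\|\Ve-c_g-K(V-V_g)\big\|_{C^2}\le C\big(\|V\|_\infty+\|g-1\|_{H^5}\big)\,\|V-V_g\|_\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $V=V_g$. The curve of positive ground states has a parametrization $\phi_s$, $s\in\RM$, with the following property. For each small $v>0$ there is a solution $u$ of \eqref{nls}, of mass $2$, such that
\[
\inf_\theta\|u(t)-e^{i\theta}\phi_{vt}\|_{H^1}\le Cv\,e^{Cvt}\qquad(t\ge0).
\]
Any ground state can be taken as $\phi_0$. Thus every ground state is orbitally unstable, and a wave of speed $v$ crosses at least $c\log(1/v)$ periods, with $c>0$.
\end{theorem}

We use two standard facts. The first is compactness \cite{CL}. For weak periodic lattices, every minimizing sequence has a subsequence that converges in $H^1$ after translations in $T\mathbb Z$. Vanishing is excluded because $E_*$ is close to $-1/3$. Splitting is excluded because $E(u)>tE_*$ when $N(u)=2t$ and $0<t<1$, as one sees by comparing with $u/\sqrt t$. Every ground state is a constant phase times a positive function. By the same compactness for $V=0$, $g=1$, a nonnegative function of mass $2$ and energy near $-1/3$ is $H^1$-close to some $Q_\xi$.

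The second fact is coercivity \cite{Wei}. For a standing wave put
\[
L_-=-\tfrac12\partial_x^2+V+\tfrac\mu2-g\phi^2,\qquad L_+=L_--2g\phi^2 .
\]
When $V=0$, $g=1$ and $\phi=Q_\xi$, the form of $L_-$ is $H^1$-coercive on $\{Q_\xi\}^\perp$, and that of $L_+$ is $H^1$-coercive on $\{Q_\xi,(x-\xi)Q_\xi\}^\perp$. Both bounds survive small perturbations of the operators and of the constraints.

\subsection{Amplitude and Phase Formulation}

We start with the Liouville transformation used in \cite{BPVT,BKPV}:
\[
X(x)=\int_0^xg^{1/3}dx',\qquad \phi(x)=g^{-1/6}U(X),\qquad g(x)^{-2/3}=1+h(X).
\]
Define $w(X)$ and the number $\mu_0$ by
\begin{equation}\label{Vw}
\mu_0+2V=g^{2/3}\,(1+w\circ X)-\frac{g_{xx}}{6g}+\frac{7g_x^2}{36g^2},
\end{equation}
where $w$ is required to have mean zero. Both $w$ and $h$ have period $\ell=X(T)$. For fixed $g$, Eq.~\eqref{Vw} is an affine bijection between mean-zero $V\in H^3$ and mean-zero $w\in H^3$. For weak lattices, $w$ and $h$ are small in $H^3$ and $\mu_0$ is close to $1$.

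With $\sigma=\mu-\mu_0$, Eq.~\eqref{stat} and the mass constraint become
\begin{equation}\label{Ueq}
U''=PU-2U^3,\qquad \int(1+h)U^2dX=2,\qquad P=1+w+\sigma(1+h).
\end{equation}
We look for $U=a\sech z$, with unknown functions $a$ and $z$, and put $d=a^2-P$. We add an artificial force of unknown constant strength $\lambda$ and consider
\begin{equation}\label{sys}
z'=a+\frac da,\qquad a'=d\tanh z+\frac{\lambda\,\psi(z)}{2U^2},\qquad \int(1+h)U^2dX=2,
\end{equation}
where $\psi(z)=\frac38\sech^4(z/2)$. Direct differentiation gives
\begin{align}
(dU^2)'&=-P'U^2+\lambda\psi(z)z', \label{id1}\\
(a\tanh z)'&=U^2+d+\frac{\lambda\psi(z)\sinh z\cosh z}{2a^2}. \label{id2}
\end{align}
Given the first equation in \eqref{sys}, and $z'\ne0$, Eq.~\eqref{id1} is equivalent to the second.

If $\lambda=0$, then $U'/U=-a\tanh z$, and \eqref{id2} shows that $U$ solves \eqref{Ueq}. Conversely, a positive solution of \eqref{Ueq} gives a solution of \eqref{sys} with $\lambda=0$ through
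\begin{equation}\label{inv}
a^2=U^2+(U'/U)^2,\qquad \sinh z=-U'/U^2 .
\end{equation}
Our goal is to choose $w$ so that $\lambda$ vanishes for every position of the wave.

\subsection{Complex Continuation Approach}

In this subsection all quantities are complex, except the independent variable, which we call $y$. For an $\ell$-periodic function $F=\sum\hat F_ke^{iky}$ let $|F|_j=\sum(1+|k|)^j|\hat F_k|$. For $f=(w,h)$ let $\|f\|=|w|_2+|h|_2$. This norm is bounded by a multiple of the $H^3$ norm. We prescribe $z(0)=\zeta$ in the open rhombus
\[
Z=\{\zeta:\ |\re\zeta|<\eta/10\},\qquad \eta=\pi/2-|\im\zeta| .
\]
As $\eta\to0$, a pole of the unperturbed wave $\sech(y+\zeta)$ approaches the real axis.

We call a solution of \eqref{sys} on $\RM$ \emph{small} if $\re a>0$, $\|d\|_\infty<r_0$, $|\sigma|<r_0$ and $|\lambda|<r_1$. The constants $r_0,r_1$ are fixed in the next proof. This notion is invariant under translations.

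\begin{proposition}\label{P1}
There are constants $\delta_0,C>0$, independent of $\zeta\in Z$, such that for $\|f\|<\delta_0$ there is exactly one small solution with $z(0)=\zeta$. It depends holomorphically on $(\zeta,f)$. It satisfies $|\sigma|+|\lambda|\le C\|f\|$ and, for all $F$ with $|F|_1<\infty$,
\begin{equation}\label{key}
\lambda=\int P'U^2dy,\qquad \Big|\int F\big(U^2-\sech^2(y+\zeta)\big)dy\Big|\le C\|f\|\,|F|_1 .
\end{equation}
\end{proposition}

\begin{proof}
We repeatedly use the following fixed point principle. Suppose that a map is holomorphic on the ball of radius $r$ of a complex Banach space and is bounded there by $r/8$. By Cauchy's estimate it contracts the ball of radius $r/2$. Hence it has a unique fixed point, which is holomorphic in any holomorphic parameters. The maps in this proof are locally bounded and are holomorphic after evaluation at each $y$, so they are holomorphic.

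\emph{Step 1: the two half-lines.} Let $d$ be bounded and continuous on each closed half-line, with a possible jump at $0$. Set
\[
a=\sqrt{P+d},\qquad z=\zeta+\int_0^y(a+d/a)\,dt,\qquad U=a\sech z .
\]
Choose $r_0$ so that $|a-1|\le1/10$ and $|z'-1|\le1/10$ whenever $\|d\|_\infty,|\sigma|,\|f\|<r_0$. Then $z(y)$ lies within $(|y|+\eta)/10$ of $y+i\im\zeta$. Consequently, for $z_0\in i\RM$,
\begin{equation}\label{dist}
|z(y)-z_0|\asymp|y|+b\qquad\text{if } b=|z_0-i\im\zeta|\ge\eta .
\end{equation}
This applies to the poles of $\sech$, for which $b\ge\eta$, and to those of $\psi$, for which $b\ge\pi/2$. With $\rho(y)=\min(1,|y|+\eta)$ we obtain
\[
|U|\asymp\rho^{-1}e^{-|\re z|},\qquad |\psi(z)|\le Ce^{-2|\re z|}\le C|U|^2 .
\]
Since $\re z'\ge9/10$, for $0\le y\le t$ and for $t\le y\le0$ we have
\[
|U(t)/U(y)|^2\le C\rho(y)^2\rho(t)^{-2}e^{-|t-y|}.
\]
Define
\[
(\mathcal Td)(y)=U(y)^{-2}\int_y^{\pm\infty}\big(P'U^2-\lambda\psi(z)z'\big)dt\qquad(\pm y\ge0).
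\]
The preceding bounds give
\begin{equation}\label{dbound}
|\mathcal Td(y)|\le C\big(\|P'\|_\infty+|\lambda|\big)\rho(y),\qquad \|P'\|_\infty\le|P'|_1\le C\|f\| .
\end{equation}
Hence there is $r_1\le r_0$ such that $\mathcal T$ has a unique fixed point whenever $|\sigma|<r_0$ and $|\lambda|,\|f\|<r_1$.

At the fixed point, $d(P+d)=dU^2\cosh^2z$ is $C^1$ on each half-line, and so is $d$. Thus \eqref{id1} holds, and the differential equations in \eqref{sys} hold for $y\neq0$. Conversely, every small solution gives a fixed point, because $dU^2\to0$ at infinity.

\emph{Step 2: a uniform bound.} We claim that the fixed point satisfies
\begin{equation}\label{FU}
\Big|\int FU^2dy\Big|\le C|F|_1 .
\end{equation}
For the unperturbed wave this is explicit:
\begin{equation}\label{FT}
\int F\sech^2(y+\zeta)\,dy=\sum_k\hat F_kS(k)e^{-ik\zeta},\qquad S(k)e^{\pi|k|/2}\le C(1+|k|).
\end{equation}
To compare the two integrals, put $G=a\tanh z-\tanh(y+\zeta)$. By \eqref{id2},
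\[
U^2-\sech^2(y+\zeta)=G'+O(1)\qquad(y\ne0).
\]
The jump of $G$ at $0$ is bounded, since $|d(0\pm)|\le C\rho(0)$ and $|\tanh\zeta|\le C/\rho(0)$.

Let $z_0=\pm i\pi/2$ be a pole nearest to $\zeta$. For $|y|\le2$ the other poles stay at a fixed distance by \eqref{dist}, so
\[
G=\frac{a}{z-z_0}-\frac1{y+\zeta-z_0}+O(1)
=\frac{(a-1)(\zeta-z_0)+\int_0^y\big(a(y)-z'(t)\big)dt}{(z-z_0)(y+\zeta-z_0)}+O(1).
\]
Because $P$ is Lipschitz and $|d|\le C\rho$, we have $a(y)-z'(t)=O(|y|+\eta)$ for $t$ between $0$ and $y$. Therefore
\[
|G|\le C+\frac{C\eta}{(|y|+\eta)^2},\qquad\text{and hence}\qquad \int_{-2}^2|G|\,dy\le C .
\]
Take a smooth cutoff $\omega$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Integrating by parts on each side of $0$ gives
\[
\Big|\int\omega F\big(U^2-\sech^2(y+\zeta)\big)dy\Big|\le C(\|F\|_\infty+\|F'\|_\infty).
\]
On $|y|\ge1$ both waves decay exponentially, uniformly in $\zeta$. This proves \eqref{FU}.

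\emph{Step 3: matching and mass.} The function $\psi$ has a primitive that is a polynomial in $\tanh(z/2)$, and $\int_\RM\psi(z)z'dy=1$. The map $d\mapsto d(P+d)$ is injective for small $d$. Hence $d$ is continuous at $0$ if and only if $dU^2$ is, that is, if and only if $\lambda=\int P'U^2$. By \eqref{FU} the right side is $O(\|f\|)$. After shrinking $\|f\|$, the fixed point principle determines $\lambda=\lambda(\sigma,\zeta,f)=O(\|f\|)$.

The mass $\int(1+h)U^2$ is now holomorphic in $(\sigma,\zeta,f)$ and is bounded by \eqref{FU}. At $f=0$ we have $\lambda=0$ and $d=0$, so it equals $2\sqrt{1+\sigma}$. By the Schwarz lemma it equals $2\sqrt{1+\sigma}+R$ with $|R|\le C\|f\|$. The constraint reads $\sigma=-R+R^2/4$, and the fixed point principle determines $\sigma=O(\|f\|)$.

Finally, $U=\sech(y+\zeta)$ at $f=0$. The estimate in \eqref{key} follows from \eqref{FU} and the Schwarz lemma.
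\end{proof}

\subsection{Construction of the Linear Lattice}

Denote the force in Proposition \ref{P1} by $\Lambda_\zeta(f)$, and let $\tau_xf=f(x+\cdot)$. For real $f$ put
\[
\lambda(x,\beta)=\Lambda_{i\beta}(\tau_xf),\qquad x\in\RM,\quad|\beta|<\pi/2 .
\]
This is the force of the small solution with $z(x)=i\beta$. It is continuous, and $\ell$-periodic in $x$. By uniqueness, $\lambda(x,-\beta)=\overline{\lambda(x,\beta)}$, and the solution is real when $\beta=0$.

\begin{proposition}\label{P2}
There is an analytic map $h\mapsto\mathcal W(h)$ from a ball of $H^3$ into the mean-zero functions in $H^3$, with $\|\mathcal W(h)\|_{H^3}\le C\|h\|_{H^3}^2$, such that the following holds for real $f=(w,h)$ that are small in $H^3$, with $w$ of mean zero.
\begin{itemize}
\item[(i)] If $w=\mathcal W(h)$, then $\lambda(x,\beta)$ is constant.
\item[(ii)] If $\lambda(\cdot,0)$ has infinitely many zeros in a period, then $w=\mathcal W(h)$.
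\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary functional.} Put $\Gamma_\beta=(\Lambda_{i\beta}-\Lambda_{-i\beta})/2i$. For real $f$ we have $\Gamma_\beta(\tau_xf)=\im\lambda(x,\beta)$. Since $P'=w'+\sigma h'$, Eqs.~\eqref{key} and \eqref{FT} give
\[
\Gamma_\beta(f)=\sum_k\pi k^2\,\frac{\sinh k\beta}{\sinh(\pi k/2)}\,\hat w_k+O(\|f\|^2),
\]
uniformly in $\beta$.

The $\Gamma_\beta$ are holomorphic and uniformly bounded on a ball of a separable Banach space. They are therefore equi-Lipschitz on smaller balls. By Montel's diagonal argument, along some sequence $\beta_j\uparrow\pi/2$ they converge, uniformly on compact sets, to a bounded holomorphic functional $\Gamma$. It is real for real $f$, and
\[
\Gamma(f)=-\pi w''(0)+\sum_{n\ge2}\Gamma^{(n)}(f,\dots,f).
\]
By Cauchy's estimates and polarization, the $n$-linear forms $\Gamma^{(n)}$ have norms at most $C^n$. The exponentially small multiplier $S(k)$ has thus been replaced by a second derivative.

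\emph{Step 2: the equation for $w$.} Split $f=\sum f_k$ into its Fourier modes and put $f^\sharp(x)=\sum\|f_k\|e^{ikx}$. Then $\|f^\sharp\|_{H^1}\le C\|f\|_{H^3}$, and
\[
\Gamma^{(n)}(\tau_xf,\dots,\tau_xf)=\sum_{k_1,\dots,k_n}e^{i(k_1+\dots+k_n)x}\,\Gamma^{(n)}(f_{k_1},\dots,f_{k_n}).
\]
The Fourier coefficients of this function of $x$ are bounded in modulus by those of $C^n(f^\sharp)^n$. Since $H^1$ is an algebra, its $H^1$ norm is at most $(C\|f\|_{H^3})^n$. Hence
\[
\Gamma(\tau_xf)=-\pi w''(x)+\mathcal R(f)(x),
\]
where $\mathcal R$ is holomorphic from a ball of $H^3\times H^3$ into $H^1$ and $\|\mathcal R(f)\|_{H^1}\le C\|f\|^2_{H^3}$. It follows that $\Gamma(\tau_xf)$ is independent of $x$ if and only if
\begin{equation}\label{weq}
w=\pi^{-1}\partial_x^{-2}\big(\mathcal R(w,h)-\langle\mathcal R(w,h)\rangle\big).
\end{equation}
Here $\langle\cdot\rangle$ is the mean, and $\partial_x^{-2}$ acts on mean-zero functions. The fixed point principle in $H^3$ gives a unique small solution $w=\mathcal W(h)$. It is real for real $h$ and satisfies the stated bound.

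\emph{Step 3: holomorphic charts.} Let $f$ be real and fix $(x_1,\beta_1)$. For $\zeta$ near $i\beta_1$, consider the small solution with $z(x_1)=\zeta$. Since $\re z'\ge9/10$, there is a unique point $x(\zeta)$ at which $z$ is imaginary, say $z=i\beta(\zeta)$. The pair $(x(\zeta),\beta(\zeta))$ is continuous in $\zeta$. By uniqueness, it determines the solution and hence determines $\zeta=z(x_1)$.

By invariance of domain, $\zeta\mapsto(x(\zeta),\beta(\zeta))$ is a homeomorphism onto a neighborhood of $(x_1,\beta_1)$. In this chart $\lambda=\Lambda_\zeta(\tau_{x_1}f)$ is holomorphic. So $\lambda$ obeys the identity theorem on the strip, and $\im\lambda$ obeys the maximum principle. If $\beta_1=0$, then $\beta(\zeta)=0$ exactly when $\zeta$ is real. In that case a small upper half-disc is mapped to one side of $\{\beta=0\}$.

\emph{Step 4: conclusion.} Suppose $w=\mathcal W(h)$, so that $\Gamma(\tau_xf)$ is a constant $c$. The set of translates of $f$ is compact, so $\im\lambda(x,\beta_j)\to c$ uniformly in $x$. Also $\im\lambda(x,0)=0$. The maximum principle on the cylinders $(\RM/\ell\mathbb Z)\times[0,\beta_j]$ shows that $\im\lambda$ lies between $0$ and $c$ for $\beta>0$. In particular it does not change sign on either side of $\{\beta=0\}$.

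Let $x_1$ be a maximum point of the real periodic function $\lambda(\cdot,0)$. In the chart at $(x_1,0)$ we have $d\lambda/d\zeta=0$ at $\zeta=0$. If $\lambda$ were nonconstant, then $\lambda-\lambda(x_1,0)\sim c_n\zeta^n$ with $n\ge2$ and real $c_n\neq0$. Its imaginary part would take both signs in the upper half-disc, a contradiction. This proves (i).

In case (ii), the identity theorem gives $\lambda\equiv0$. Then $\Gamma(\tau_xf)\equiv0$, so $w$ solves \eqref{weq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Define $V_g$ by \eqref{Vw} with $w=\mathcal W(h)$.

We first check that, for small $\delta$, every positive ground state is a small solution. As $\delta\to0$ it approaches the family $\{Q_\xi\}$ in $H^1$, and $\mu\to1$. By the differential equation, $U$ is then $C^1$-close to some $\sech(X-X_0)$. So the function $a$ in \eqref{inv} is close to $1$ on any fixed interval $|X-X_0|\le R$. Outside a large such interval, $U$ is small and $U''/U$ is close to $1$. Since $U$ is positive and decays, comparison for the Riccati equation shows that $|U'/U|$ is close to $1$ there. Thus $\|d\|_\infty$ and $\sigma$ are small, and $\lambda=0$.

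The function $z$ vanishes exactly once, at the maximum point $x_0$ of $U$. The ground state is therefore the small solution labelled by $(x_0,0)$, and $\lambda(x_0,0)=0$.

(a) By Proposition \ref{P2}(i), $\lambda$ is constant. A ground state exists, so this constant is zero. Every $x_0\in\RM$ therefore labels a positive solution of \eqref{Ueq} with its maximum at $x_0$.

In the chart at $(x_1,0)$, the functions $U$ and $U'$ are holomorphic in $\zeta$ and are $O(e^{-|X-x_1|/2})$. By the Schwarz lemma and Cauchy's estimates, $U$ and $\partial_\zeta U$ are within $O(\|f\|)$ in $H^1$ of $\sech(X-x_1+\zeta)$ and its $\zeta$-derivative. So the corresponding $\phi$ form a regular analytic curve, which is $C^1$-close to $\{Q_\xi\}$ and invariant under translation by $T$.

Along this curve, \eqref{stat} gives $dE=-\frac\mu2\,dN=0$. The curve contains all positive ground states, so it consists of them. It joins each one to its translate, so $\Delta=0$.

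(b) By Proposition \ref{P2}(ii), $\lambda(\cdot,0)$ has finitely many zeros per period. The set $\mathcal G$ of ground states is thus a union of phase circles, finite in number up to translation, at mutual distances at least some $3r_*>0$. By compactness,
\[
\inf\{E(u):\ N(u)=2,\ \operatorname{dist}(u,\mathcal G)\ge r\}>E_*\qquad\text{for each } r>0 .
\]
A path between two circles passes through distance $r_*$ from $\mathcal G$, so $\Delta>0$. The same bound and the conservation laws keep a solution near the circle where it starts. (If its mass differs slightly from $2$, apply the bound to the normalized solution.)

(c) Let $f=(\mathcal W(h),h)$ and take the solution labelled by $(x_0,0)$. Then $P'=O(\|h\|_{H^3}^2)$. By \eqref{dbound} and \eqref{FU}, $\lambda$ and $d$ are of the same order. Up to second order, $U$ is therefore the soliton of the constant coefficient $1+\sigma$. The mass constraint gives
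\begin{equation}\label{sig}
\sigma=-(Kh)(x_0)+O(\|h\|_{H^3}^2).
\end{equation}
Now insert $h\circ X=-\frac23\epsilon n_1+O(\epsilon^2)$ in \eqref{sig}, and $w=O(\epsilon^2)$ in \eqref{Vw}. If $n_1$ is nonconstant, then so is $Kn_1$, because $S$ has no real zeros.
\end{proof}

We record the leading term of $\mathcal W$. Write $\mathcal W(h)=w_2+O(\|h\|_{H^3}^3)$ in $H^3$, with $w_2$ quadratic in $h$. By \eqref{key} and \eqref{sig},
\[
\lambda(\cdot,0)=(Kw_2)'-(Kh)(Kh)'+O(\|h\|_{H^3}^3).
\]
The left side is constant for every small real $h$. Hence the quadratic term is constant too. It has mean zero, so it vanishes:
\begin{equation}\label{w2}
Kw_2=\tfrac12(Kh)^2+{\rm const}.
\end{equation}
The explicit solitons of \cite{BPVT,BKPV} correspond to $w=0$. The correction $\mathcal W(h)$ is what equalizes the masses.

\subsection{Hamiltonian Perturbation About the Cancellation}

\begin{proof}[Proof of Theorem \ref{T2}]
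We use the usual Lyapunov--Schmidt reduction (cf.~\cite{Kap}), at fixed mass. Every real $u$ near $\{Q_\xi\}$ has a unique nearby center $\xi$, depending smoothly on $u$, such that $(u,(x-\xi)Q_\xi)=0$. Consider the slice of such functions with $N=2$ and a given center.

By coercivity and the implicit function theorem, $E$ has a unique critical point $u_\xi$ on this slice, and it is a nondegenerate minimum. It is smooth in $(\xi,V,g)$. The difference $u_\xi-Q_\xi$ and its first two $\xi$-derivatives are $O(\|V\|_\infty+\|g-1\|_\infty)$ in $H^1$. There are multipliers $\mu,\nu$ with
\[
E'(u_\xi)+\mu u_\xi=\nu\,(x-\xi)Q_\xi,\qquad \Ve'=\nu\,\big((x-\xi)Q_\xi,\partial_\xi u_\xi\big).
\]
The last inner product is close to $1$. So the standing waves are the critical points of $\Ve$.

Differentiate the first identity at such a point. This shows that $\partial_\xi u_\xi$ is $L_+$-orthogonal to the tangent space of the slice, and that $\Ve''=2(L_+\partial_\xi u_\xi,\partial_\xi u_\xi)$. The operator $L_-$ is coercive on $u_\xi^\perp$. If $\Ve''>0$, then so is $L_+$. The wave is then a strict local minimizer modulo the phase, and is orbitally stable. If $\Ve''<0$, then $L_+$ has a negative direction in $u_\xi^\perp$. For $L_-\ge0$ with kernel spanned by $u_\xi$, this yields a real positive eigenvalue of the linearization \cite{Gri}.

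We have $E_*=\min\Ve$, and the path $u_\xi$ gives $\Delta\le\max\Ve-\min\Ve$. For the reverse inequality, take a path on which $E\le\max\Ve$ and replace $u$ by $|u|$. This does not raise the energy, and the new path stays near $\{Q_\xi\}$. Its center $\xi$ moves continuously through a full period, and $E\ge\Ve(\xi)$ along it.

It remains to prove \eqref{veff}. For $V=V_g$ the centers of the ground states cover $\RM$, so $\Ve$ is a constant $c_g$. Let $u_{\xi,t}$ be the minimizer on the slice for the potential $V_g+t(V-V_g)$. The slices do not depend on the potential. Differentiating the minimal value in $t$ therefore gives
\[
\Ve(\xi)-c_g=\int_0^1\!\!\int(V-V_g)\,u_{\xi,t}^2\,dx\,dt .
\]
Replacing $u_{\xi,t}$ by $Q_\xi$ produces $K(V-V_g)$, with the error stated in \eqref{veff}.
\end{proof}

\subsection{Solitary Wave Dynamics}

Slow motion along a manifold of minimizers is expected to be geodesic; see \cite{Stu} for this principle in field theory. We verify it directly in our setting.

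\begin{proof}[Proof of Theorem \ref{T3}]
Primes now denote derivatives with respect to the parameter $s$ of the curve $\phi=\phi_s$. Since the mass is constant,
\[
(\phi,\phi')=0,\qquad L_+\phi'=-\tfrac12\mu'\phi,\qquad L_-'=\tfrac12\mu'-2g\phi\phi' .
\]
Let $\chi\perp\phi$ solve $L_-\chi=\phi'$. Then $(\chi,\phi')>0$, and we choose the parameter so that $(\chi,\phi')=1$. Differentiating the last two relations gives
\begin{equation}\label{geo}
L_-\chi'=\phi''-L_-'\chi,\qquad 2(\chi,\phi'')=(L_-'\chi,\chi).
\end{equation}
For the homogeneous equation, $s=\xi$ and $\chi=(x-\xi)Q_\xi$. By closeness to that case, the coercivity bounds hold with the constraints $\phi$ and $\chi$. All bounds are uniform in $s$, by periodicity.

Take $u(0)=c_v(\phi_0+iv\chi_0)$, where $c_v=1+O(v^2)$ makes $N=2$. Write
\[
u=e^{i\theta}(\phi_s+p+iq),\qquad (p,\chi)=(q,\phi)=0,\qquad \Pi=(q,\phi'),\qquad \tilde q=q-\Pi\chi,
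\]
with $p,q$ real. Conservation of mass and energy gives $2(p,\phi)=-\|p\|_2^2-\|q\|_2^2$ and
\[
v^2+O(v^3)=\Pi^2+(L_+p,p)+(L_-\tilde q,\tilde q)+O\big(\|p+iq\|_{H^1}^3\big).
\]
By coercivity and continuity, the decomposition persists for all time, with $\|p+iq\|_{H^1}\le Cv$ and
\begin{equation}\label{rad}
\mathcal E:=\|p\|^2_{H^1}+\|\tilde q\|^2_{H^1}\le Cv|\Pi-v|+Cv^3 .
\end{equation}

With $\gamma=\dot\theta-\mu/2$, Eq.~\eqref{nls} becomes
\[
p_t=L_-q-\dot s\phi'+\gamma q+O(v^2),\qquad
q_t=-L_+p-\gamma(\phi+p)+g\phi(3p^2+q^2)+O(v^3),
\]
with remainders measured in $L^2$. Differentiating the orthogonality conditions yields
\[
\dot s=\Pi+O(v^2),\qquad |\gamma|\le C(\|p\|_2+v^2).
\]
Using the mass identity for $(p,\phi)$, and then \eqref{geo}, we find
\[
\dot\Pi=-\tfrac12(L_-'q,q)+\Pi\,(q,\phi'')+O(\mathcal E+v^3)=\Pi\,(\tilde q,L_-\chi')+O(\mathcal E+v^3).
\]
On the other hand, $\frac d{dt}(p,\chi')=(\tilde q,L_-\chi')+O(v^2)$. So the quantity $J=\Pi\,\big(1-(p,\chi')\big)=\Pi+O(v^2)$ satisfies
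\[
|\dot J|\le C(\mathcal E+v^3)\le Cv|J-v|+Cv^3,
\]
by \eqref{rad}. Since $J(0)=v+O(v^3)$, Gronwall's inequality gives $|\dot s-v|\le Cv^2e^{Cvt}$. Hence $|s-vt|\le Cve^{Cvt}$, which proves the estimate. The error is $O(v^{1/2})$ as long as $vt\le\log(1/v)/(2C)$.
\end{proof}

\section{Results for Cosine Lattices}

We now take $g=1+\alpha\cos kx$ with small $\alpha$. Then $h=-\frac23\alpha\cos(2\pi X/\ell)+O(\alpha^2)$, with $2\pi/\ell=k+O(\alpha^2)$. Since $S(k)^2/S(2k)=\pi k\coth(\pi k/2)$, Eq.~\eqref{w2} gives
\[
w\circ X=\tfrac19\alpha^2\pi k\coth(\pi k/2)\cos2kx+O(\alpha^3).
\]
Substitution in \eqref{Vw} yields the cancelling lattice
\begin{equation}\label{Vcos}
V_g=\frac{\alpha(k^2+4)}{12}\cos kx-\frac{\alpha^2D(k)}{144}\cos2kx+O(\alpha^3),\qquad
D(k)=4+13k^2-8\pi k\coth\frac{\pi k}2 .
\end{equation}
The first term is the condition \eqref{Acr}. The partial fraction expansion of $\coth$ shows that $D$ is a convex function of $k^2$. As $D(0)=-12$ and $D\to\infty$, it has exactly one positive zero $k_*$, which lies between $1.7$ and $1.8$.

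For $k\ne k_*$ and small $\alpha\ne0$, the lattice $V_g$ has two nonzero harmonics. By Theorem \ref{T1}(b), no weak cosine linear lattice of commensurate period removes the barrier, whatever its amplitude and phase.

To describe the transition, let
\[
V=b\cos kx,\qquad b=\frac{\alpha(k^2+4)}{12}+\alpha^2\kappa,\qquad \kappa_0=\frac{D(k)}{36\cosh(\pi k/2)},
\]
with $\kappa$ bounded. Theorem \ref{T2} gives, in $C^2$,
\begin{equation}\label{Vtwo}
\Ve=c_g+\alpha^2S(k)\Big(\kappa\cos k\xi+\frac{\kappa_0}4\cos2k\xi\Big)+O(\alpha^3).
\end{equation}
For fixed $k\neq k_*$, fixed $\kappa$ and small $\alpha\ne0$, this has the following consequences for the waves of Theorem \ref{T2}.
\begin{itemize}
\item If $|\kappa|>|\kappa_0|$, there are two waves per period, at $\xi=0$ and $\xi=\pi/k$. One is stable and the other unstable.
\item If $|\kappa|<|\kappa_0|$, there are four, the additional pair lying near $\cos k\xi=-\kappa/\kappa_0$. For $k<k_*$, both symmetric waves are stable and the asymmetric ones are unstable. For $k>k_*$ the opposite holds.
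\item At the first-order cancellation $\kappa=0$, the barrier is $\Delta=\frac12\alpha^2S(k)|\kappa_0|+O(\alpha^3)$.
\end{itemize}

Finally, we compare with the computations of \cite{RKKJ}, which were done at fixed frequency. By \eqref{Vtwo}, the wave at $\xi=0$ changes stability at $\kappa=-\kappa_0+O(\alpha)$. As in \eqref{sig}, its frequency parameter is $\mu=1+\frac23\alpha S(k)+O(\alpha^2)$. Expressing the threshold through $\mu$ and undoing the scaling, we get
\[
b=\frac{\alpha(k^2+4\mu)}{12}-\frac{\alpha^2(4\mu+13k^2)}{36\cosh\big(\pi k/2\sqrt\mu\big)}+O(\alpha^3).
\]
With $\alpha=\epsilon A$ and $b=\epsilon B$, this reads
\begin{equation}\label{thr}
A=A_{cr}+\epsilon A_{cr}^2\,\frac{4\mu+13k^2}{3(k^2+4\mu)\cosh\big(\pi k/2\sqrt\mu\big)}+O(\epsilon^2).
\end{equation}
For $\epsilon=0.1$, $B=1$, $\mu=2$ and $k=2\pi/5$, the first-order value is $1.253$, while the transition reported in \cite{RKKJ} is at $1.33$. The two explicit terms of \eqref{thr} give $1.325$.

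\section{Conclusions}

We have shown that every weak nonlinear lattice in $H^5$ is cancelled exactly, at a given mass, by a unique weak linear lattice. At the cancellation there is a ground state at every position, and no minimal speed is needed to move the wave. Away from it the ground states are pinned and stable. Nearby waves are governed by the effective potential $K(V-V_g)$, with an error proportional to $\|V-V_g\|_\infty$. For cosine lattices this determines the residual barrier and the structure of the stability transition, except at $k=k_*$, where a higher order is needed.

The lattice $V_g$ is designed for one mass, and we do not claim that moving waves are free of radiation. It would be interesting to know whether the distance $\log(1/v)$ in Theorem \ref{T3} can be improved, and whether $V_g$ can be continued to deep lattices. The analogous question for dark solitons is also natural, since their profiles have complex poles of the same kind.

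\end{document}
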